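\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\rD}{\mathrm D}
\newcommand{\rH}{\mathrm H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
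\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}_1(\bF_7)}

\title[Actions on cubic fourfolds of discriminant 14]{Linearizability of actions on cubic fourfolds of discriminant 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linearizable and all stably linearizable actions on labelled cubic fourfolds of discriminant 14. We also show that a symplectic action of the Klein four-group on a smooth cubic fourfold is never stably linearizable. This gives rational cubic fourfolds with an equivariant associated K3 surface which fail stable linearizability.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X\subset \bP^5$ be a smooth complex cubic fourfold. Its rationality is tied to the appearance of a K3 surface $S$ in the Kuznetsov component $\cA_X\subset \rD^b(X)$, or in the variety of lines $F_1(X)$. The model case is that of Pfaffian cubics: they are rational, $\cA_X\simeq \rD^b(S)$, and $F_1(X)$ is birational to $S^{[2]}$ \cite{BD}, \cite{Kuz06}. They are dense among cubics with a {\em labelling of discriminant $14$}, i.e., a rank two lattice $K\subseteq\rH^{2,2}(X,\bZ)$ of discriminant $14$ containing the square of the hyperplane class \cite{Has}.

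B\"ohning, von Bothmer, and Tschinkel showed that this picture changes when a finite group $G$ acts \cite[Theorem 1]{BBT}. They constructed a pencil of Pfaffian cubics with an action of
$$
G=\AGL=C_7\rtimes C_6
$$
for which both relations with $S$ are equivariant and $X\times\bP^1$ is linearizable. The action on $X$ is not, since $G$ cannot act faithfully on $\bP^4$. More nonlinearizable actions on rational cubic fourfolds are given in \cite{BGM}, and the preprint \cite{OAI} produces irrational cubics of large discriminant with $\cA_X\simeq\rD^b(S)$.

These results leave two questions. Which actions on Pfaffian cubics are linearizable? Does an equivariant K3 surface guarantee at least {\em stable} linearizability? We answer the first for the group $\Aut(X,K)$ of automorphisms acting trivially on $K$ and all its subgroups, on every cubic of discriminant $14$. The terminology is recalled in Section~\ref{sect:inv}.

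\begin{theo}
\label{thm:main}
Let $X$ be a smooth cubic fourfold with a labelling $K$ of discriminant $14$, and let $G\subseteq\Aut(X,K)$. Exactly one of the following holds.
\begin{itemize}
\item[(A)] $G$ contains a symplectic $C_2^2$. Then $X$ is not stably projectively linearizable.
\item[(B)] $G$ contains no symplectic $C_2^2$, and its action on $\bP^5$ is not linear. Then $X\times\bP^1$ is projectively linearizable, but $X$ is neither projectively linearizable nor stably linearizable.
\item[(C)] $G\simeq \AGL$. Then $X\times\bP^1$ is linearizable, but $X$ is not projectively linearizable.
\item[(D)] $X$ is linearizable.
\end{itemize}
\end{theo}

Thus the group found in \cite{BBT} is the only one for which linearizability and stable linearizability differ. Assertion (A) holds without any labelling:

\begin{theo}
\label{thm:klein}
No faithful symplectic action of $C_2^2$ on a smooth cubic fourfold is stably projectively linearizable.
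\end{theo}

This gives a negative answer to the second question.

\begin{coro}
\label{coro:main}
There is a $7$-dimensional family of smooth Pfaffian cubic fourfolds $X$ with a faithful action of $G=C_2^2$ such that
\begin{itemize}
\item $X\times\bP^m$ is not projectively linearizable, for any $m\ge 0$,
\item $X$ is $G$-unirational, and the action of every proper subgroup of $G$ is linearizable,
\item $G$ acts faithfully on the associated {\rm K3} surface $S$, and there is an equivalence $\cA_X\simeq\rD^b(S)$ with $G$-linearized kernel,
\item $F_1(X)$ and $S^{[2]}$ are $G$-birational.
\end{itemize}
\end{coro}

In discriminant $14$ no smaller group will do, since cyclic groups always fall under (D). We do not know whether a cyclic group can behave in this way for other discriminants.

The examples come from {\em projective} representations in the Pfaffian construction, which were used for threefolds in \cite{TZ}. The obstruction is a Milnor operation on equivariant cohomology; it is topological, and so persists under deformation (Section~\ref{sect:klein}). The remaining groups are listed in Section~\ref{sect:groups} and treated in Sections~\ref{sect:pfaff} and \ref{sect:planes}. Theorem~\ref{thm:main} is proved in Section~\ref{sect:class}.

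\section{Equivariant birational invariants}
\label{sect:inv}

\subsection*{Notation}
We work over $\bC$. Groups are finite, and $\sim_G$ denotes $G$-birationality. An action on $\bP(W)$ is {\em linear} if it lifts to $W$. A faithful action on $Y$ is {\em projectively linearizable} if $Y\sim_G\bP(W)$ for some action on $\bP(W)$, and {\em linearizable} if that action can be chosen linear. The word {\em stably} means that this holds for some $Y\times \bP^m$. Factors written as $\bP^m$ or $\bA^m$ carry the trivial action.

\subsection*{Standard tools}
\begin{itemize}
\item {\em No-name lemma.} If $G$ acts faithfully on an irreducible $Y$ and $\mathcal V$ is a $G$-linearized bundle of rank $n$, then $\mathcal V\sim_G Y\times\bA^n$ and $\bP(\mathcal V)\sim_G Y\times \bP^{n-1}$. In particular, if $G$ acts linearly and faithfully on $\bP(W)$, then
\begin{equation}
\label{eqn:noname}
\bP(W)\times\bP^2\sim_G W\times\bA^1\quad\text{is linearizable.}
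\end{equation}
\item {\em Fixed points.} For abelian $G$, having a fixed point is a birational invariant of smooth projective $G$-varieties \cite[Appendix]{RY}.
\item {\em Amitsur group.} The image of $\Pic(Y)^G\to\rH^2(G,\bC^\times)$ is a stable birational invariant of smooth projective $G$-varieties, see \cite[Section 3]{HT}.
\item {\em Specialization.} If two smooth projective families over $\bC[[t]]$, with generically free $G$-actions, have $G$-birational generic fibers, then their special fibers are $G$-birational \cite[Corollary 6.8]{KT}.
\end{itemize}

\subsection*{A Milnor operation}
Write $\rH^*_G$ for Borel equivariant cohomology. The operation
$$
\sQ=\Sq^3+\Sq^2\Sq^1
$$
is a derivation of mod $2$ cohomology. We apply it to integral classes after reducing them mod $2$. On such classes it equals $\Sq^3$; hence it kills integral classes of degree $2$ and their products. The next argument is modeled on the obstruction of Benoist and Ottem to strong coniveau \cite{BO}.

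\begin{prop}
\label{prop:milnor}
Let $G=C_2^2$ act on a smooth projective variety $Y$, with a fixed point. If the action is stably projectively linearizable, then $\sQ$ vanishes on $\rH^4_G(Y,\bZ)$.
\end{prop}

\begin{proof}
Let $Y\times\bP^m\sim_G\bP(W)$. Then $G$ fixes a point of $\bP(W)$, so it acts linearly. The group $\rH^4(C_2^2,\bZ)$ is generated by products of classes of degree $2$. By the projective bundle formula, so is $\rH^4_G(\bP(W),\bZ)$, and $\sQ$ vanishes on it.

This vanishing is preserved under the blowup $\pi:Z'\to Z$ of a smooth $G$-stable center. Indeed, if $j:D\hookrightarrow Z'$ is the exceptional divisor, then
$$
\rH^4_G(Z',\bZ)=\pi^*\rH^4_G(Z,\bZ)+j_*\rH^2_G(D,\bZ),
$$
and $j_*\beta$ is the image of the product of $\beta$ with a Thom class of degree $2$.

After a sequence of such blowups of $\bP(W)$ we reach an equivariant birational morphism $\varphi$ onto $Y\times\bP^m$. Since $\varphi_*\varphi^*=\mathrm{id}$, the pullback from $Y$ is injective on $\rH^7_G(-,\bZ/2)$, and the claim follows.
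\end{proof}

\section{Cubic fourfolds: geometry}
\label{sect:geom}

\subsection*{Automorphisms}
Let $X=\{f=0\}\subset\bP(L)$ be a smooth cubic fourfold, with hyperplane class $h$. For $G\subseteq\Aut(X)$, let $\hat G\subset\GL(L)$ be the group of lifts fixing $f$, a central extension of $G$ by $\mu_3$. A subgroup of order prime to $3$ lifts uniquely to $\hat G$, and we always use this lift. An automorphism is {\em symplectic} if it acts trivially on $\rH^{3,1}(X)$, equivalently, if its lifts to $\hat G$ have determinant $1$.

\begin{lemm}
\label{lemm:eigen}
Let $m(\eta)$ be the multiplicity of $\eta$ as an eigenvalue of $g\in\hat G$.
\begin{enumerate}
\item We have $m(\eta)\le m(\eta^{-2})$. If $m(1)>0$, then $f$ is nonzero on $L^g$.
\item An involution is symplectic if and only if $m(-1)=2$.
\item If $g$ has prime order $p\ge5$, then $p=5$, $7$, or $11$. Its eigenvalues other than $1$ are simple and form one orbit under $\eta\mapsto\eta^{-2}$, of length $4$, $6$, or $5$, respectively.
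\item In {\rm (3)}, an element of $\hat G$ commuting with $g$ acts on the corresponding eigenlines by $\theta,\theta^{-2},\theta^4,\ldots$, where $\theta^{15}=1$ if $p=5$ and $\theta^{63}=1$ if $p=7$.
\end{enumerate}
\end{lemm}

\begin{proof}
On the $\eta$-eigenspace, only the derivatives of $f$ along the $\eta^{-2}$-eigenspace can be nonzero, and they have no nontrivial common zero. This gives (1), and (2) follows. For (3), the order of $-2$ modulo $p$ must be at most $6$. For (4), the monomial $x^2x'$ occurs in $f$ whenever $x,x'$ are coordinates on consecutive eigenlines of the orbit.
\end{proof}

\subsection*{Pfaffians}
Let $\dim V=6$, let $L\subset\Lambda^2V$ have dimension $6$, and assume that the Pfaffian cuts out a smooth cubic $X\subset\bP(L)$. View $x\in L$ as a skew form on $V^*$. The differential of the Pfaffian at $x$ is proportional to $x\wedge x\in\Lambda^4V\simeq\Lambda^2V^*$. Hence {\em $L$ has no elements of rank $2$}, and the kernels $\cK_x$ form a rank $2$ bundle $\cK\subset V^*\otimes\cO_X$, with $\Lambda^2\cK\simeq\cO(-2)$ via $x\wedge x$. The surface
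$$
S=\Gr(2,V^*)\cap\bP(L^\perp)
$$
is a smooth K3 surface \cite[Lemma 4.4]{Kuz16}, and $\cK_x\notin S$ for all $x\in X$, again by smoothness of $X$.

The bundle $\cE=\cK^\vee$ has the resolution on $\bP(L)$
\begin{equation}
\label{eqn:res}
0\to V^*\otimes\cO(-1)\stackrel{M}{\longrightarrow} V\otimes\cO\to\cE\to0.
\end{equation}
Thus $\rH^0(\cE)=V$ and $\rH^*(\cE(-j))=0$ for $1\le j\le4$. In particular, $\cE$ is slope stable, its nonzero sections vanish in codimension at least $2$, and $\cE(-1)$ lies in
$$
\cA_X=\langle\cO,\cO(1),\cO(2)\rangle^\perp .
$$
The class $\sigma=c_2(\cE)$ is that of a quintic del Pezzo surface, and
\begin{equation}
\label{eqn:sigma}
\sigma\cdot h^2=5,\qquad\sigma^2=13,
\end{equation}
see \cite{Bea}, \cite{Has}. Every labelling of discriminant $14$ equals $\langle h^2,\sigma\rangle$ for a unique $\sigma$ satisfying \eqref{eqn:sigma}. We call $(X,K)$ {\em Pfaffian} if $\sigma$ arises as above.

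\begin{prop}
\label{prop:aut}
If $(X,K)$ is Pfaffian, then $\Aut(X,K)$ is the stabilizer of $L$ in $\PGL(V)$.
\end{prop}

\begin{proof}
The stabilizer fixes $\sigma$. It acts faithfully on $X$, since an element acting trivially induces an automorphism of the stable bundle $\cE$.

Conversely, let $g\in\Aut(X,K)$, and put $\gamma=c_2(\cE(-1))=\sigma-h^2$, so that $\gamma\cdot h^2=2$ and $\gamma^2=6$. By Riemann--Roch,
$$
\chi(\cE,g^*\cE)=4-5\,\gamma\cdot h^2+\tfrac43\gamma^2=2.
$$
The Serre functor of $\cA_X$ is the shift by $2$. So there is a nonzero map between $\cE$ and $g^*\cE$, in one direction or the other, and it is an isomorphism by stability. Uniqueness of the minimal resolution \eqref{eqn:res} gives $M(gx)=AM(x)B^{\mathsf T}$ with $A,B\in\GL(V)$. Transposing, $M(gx)=BM(x)A^{\mathsf T}$. Thus $B^{-1}A$ induces an automorphism of $\cE$ and is a scalar, and $A$ induces $g$.
\end{proof}

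\subsection*{K3 surfaces}
For groups acting linearly on $V$, the following is in \cite[Sections 4 and 6]{BBT}.

\begin{prop}
\label{prop:k3}
Let $(X,K)$ be Pfaffian and $G\subseteq\Aut(X,K)$. Then $G$ acts faithfully on $S$, we have $F_1(X)\sim_G S^{[2]}$, and there is an equivalence $\cA_X\simeq\rD^b(S)$ with $G$-linearized kernel.
\end{prop}

\begin{proof}
We recall the map of \cite{BD}. General $P,P'\in S$ lie on no line or conic of $S$. Hence $R=P+P'$ has dimension $4$ and $\dim(\Lambda^2R\cap L^\perp)=2$, so the forms in $L$ vanishing on $R$ make up a line $\ell\subset X$. By \eqref{eqn:res}, the map $V\to\rH^0(\cE|_\ell)=\bC^4$ is onto. Thus the spaces $\cK_x\subset R$, for $x\in\ell$, span $R$, and $\ell$ determines $\{P,P'\}$. This gives a birational map $S^{[2]}\dashrightarrow F_1(X)$, equivariant by construction. As $G$ is faithful on $F_1(X)$, it is faithful on $S$.

Kuznetsov's equivalence \cite[Theorem 2]{Kuz06} has as kernel, up to twists by line bundles, the derived pullback to $S\times X$ of the ideal sheaf of
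$$
\{(P,x):P\cap\cK_x\ne0\}\subset\{(P,x):x|_P=0,\ \operatorname{rk}x=4\}.
$$
This ideal sheaf is $\PGL(V)$-linearized. Omitting the twists, we get an equivalence $\cA_X\otimes\cO(j)\simeq\rD^b(S)$ with $G$-linearized kernel, for some $j$. Consecutive twists of $\cA_X$ are related by mutations in line bundles $\cO(i)$. Their kernels are $G$-linearized, because $\cO(-i)\boxtimes\cO(i)$ is.
\end{proof}

\subsection*{Discriminant 14}
Auel proved that a cubic of discriminant $14$ is Pfaffian or contains two disjoint planes \cite{Auel}. We need a version that keeps track of the labelling; it is proved in the Appendix.

\begin{prop}
\label{prop:dich}
Let $K$ be a labelling of discriminant $14$ on $X$. Then $(X,K)$ is Pfaffian, or $X$ contains two disjoint planes whose union is stable under $\Aut(X,K)$.
\end{prop}

\section{Automorphisms and equivariant cohomology}
\label{sect:klein}

\begin{exam}
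\label{exam:main}
Let $V=U\otimes T$, where $U$ is the $2$-dimensional irreducible representation of the quaternion group of order $8$, and $T=\bC^3$ is trivial. Then $G=C_2^2$ acts on $\bP(V)$ and on
$$
\Lambda^2V=(\Lambda^2U\otimes \mathrm{Sym}^2T)\oplus(\mathrm{Sym}^2U\otimes\Lambda^2T)
=1^{\oplus6}\oplus(\chi_1\oplus\chi_2\oplus\chi_3)^{\oplus3},
$$
where the $\chi_i$ are its nontrivial characters. Consider subrepresentations
\begin{equation}
\label{eqn:L}
L\simeq1^{\oplus3}\oplus\chi_1\oplus\chi_2\oplus\chi_3.
\end{equation}
On the corresponding cubics, if smooth, $G$ acts symplectically.

To exhibit a smooth one, identify $\Lambda^2V$ with the Hermitian $3\times3$ matrices over the complexified quaternions $\mathrm{End}(U)$, on which $G$ acts through conjugation by $\mathbf e_1=\mathbf i$, $\mathbf e_2=\mathbf j$, $\mathbf e_3=\mathbf k$. In terms of the diagonal entries $x_i$ and the off-diagonal entries $m_i$, the Pfaffian is the Moore determinant
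$$
x_1x_2x_3-\sum x_im_i\bar m_i+2\operatorname{Re}(m_1m_2m_3).
$$
Put $m_i=\lambda x_i+y_i\mathbf e_i$, with $2\lambda^3=-1$. We obtain the cubic
\begin{equation}
\label{eqn:ex}
\lambda^2(x_1^3+x_2^3+x_3^3)+x_1y_1^2+x_2y_2^2+x_3y_3^2+2y_1y_2y_3=0.
\end{equation}
At a singular point, $y_i^2=-3\lambda^2x_i^2$ and $x_iy_i=-y_jy_k$ for $\{i,j,k\}=\{1,2,3\}$. If some $y_i$ vanishes, then all coordinates vanish. Otherwise, multiplying these equations gives $27\lambda^6=-1$, which is false. So \eqref{eqn:ex} is smooth.

This cubic also has the automorphisms $(x_j,y_j)\mapsto\zeta_3^j(x_j,y_j)$ and the cyclic shift of indices. The first comes from a diagonal matrix on $T$, and the second from cyclic permutations of the basis of $T$ and of $\mathbf i,\mathbf j,\mathbf k$. Their lifts to $L$ do not commute, so they generate a group $C_3^2$ as in case (B) of Theorem~\ref{thm:main}.
\end{exam}

We detect the failure of stable linearizability with an Euler class for $\mathrm{SO}_4$. The Steenrod operations on this class were exploited by Totaro \cite{Tot} in the study of algebraic cycles.

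\begin{proof}[Proof of Theorem~\ref{thm:klein}]
By Lemma~\ref{lemm:eigen}(2), the three involutions of $G=C_2^2$ have trace $2$ on $L$, so $L$ is the representation \eqref{eqn:L}. In particular, $G$ fixes the plane cubic $E=X\cap\bP(L^G)$ pointwise. By Proposition~\ref{prop:milnor}, it suffices to show that $\sQ\neq0$ on $\rH^4_G(X,\bZ)$. The smooth invariant cubic forms make up a connected open subset of a vector space, so the corresponding fourfolds are all $G$-diffeomorphic. We may therefore assume that $X$ is \eqref{eqn:ex}.

The quaternion group acts on $\cE(-1)$ and on $U$. On both, it preserves a symplectic form and its center acts by $-1$. Hence $\cE(-1)\otimes U$ is a $G$-equivariant bundle with structure group
$$
(\SL_2\times\SL_2)/\mu_2=\mathrm{SO}_4(\bC).
$$
It has an Euler class $e\in\rH^4_G(X,\bZ)$ and Stiefel--Whitney classes $w_i$. The reduction of $e$ is $w_4$, and Wu's formula gives
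$$
\sQ(e)=\Sq^3w_4=w_3w_4 .
$$

On $\bP(L^G)=\bP^2$, the matrix $M$ is the tensor product of the symplectic form on $U$ with a symmetric $3\times3$ matrix. Thus $\cE(-1)|_E=U\otimes\cN$, where $\cN$ is a line bundle on $E$ with trivial action and with a resolution
$$
0\to\cO_{\bP^2}(-2)^{\oplus3}\to\cO_{\bP^2}(-1)^{\oplus3}\to\cN\to0.
$$
We have $\cN^{\otimes2}\simeq\det\cE(-1)|_E\simeq\cO_E$ and $\rH^0(\cN)=0$. So $\cN$ has order two, and $\nu=w_1(\cN)\in\rH^1(E,\bZ/2)$ is nonzero.

On $E$, our orthogonal bundle is therefore $\cN\otimes(1\oplus\chi_1\oplus\chi_2\oplus\chi_3)$. In the polynomial ring $\rH^*_G(E,\bZ/2)=\rH^*(E,\bZ/2)[a,b]$, its Stiefel--Whitney roots are
$$
\nu,\quad\nu+a,\quad\nu+b,\quad\nu+a+b.
$$
Since $\nu^2=0$, we find $w_3w_4|_E=\nu\,a^2b^2(a+b)^2\neq0$.
\end{proof}

\section{Automorphisms and Pfaffian representations}
\label{sect:groups}

In this section $(X,K)$ is Pfaffian and $\Gamma=\Aut(X,K)\subset\PGL(V)$. Lifts of elements of $\Gamma$ to $\SL(V)$ fix the Pfaffian, so they act on $L$ through $\hat\Gamma$.

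\subsection*{Elements}
Let $V=\bigoplus V_a$ be the eigenspace decomposition of such a lift, with $n_a=\dim V_a$. Each eigenspace of $\Lambda^2V$ is a sum of {\em blocks} $V_a\otimes V_b$ and $\Lambda^2V_a$. The elements of rank $2$ in these blocks form cones of dimensions $n_a+n_b-1$ and $2n_a-3$. Let $\delta_c$ be the largest such dimension in the eigenspace indexed by $c$. As $L$ has no elements of rank $2$, it meets that eigenspace in codimension at least $\delta_c$. Hence
\begin{equation}
\label{eqn:nine}
\sum_c\delta_c\le 9.
\end{equation}

\begin{lemm}
\label{lemm:elements}
\
\begin{enumerate}
\item An involution of $\Gamma$ lifts to $\mathrm{diag}(i,i,i,-i,-i,-i)\in\SL(V)$. Its trace on $L$ is $2$ if it is symplectic, and $0$ otherwise.
\item For lifts of an element of order $3$, each cube root of unity is a double eigenvalue, both on $V$ and on $L$.
\item Elements of order $5$ and $7$ have weights $(0,0,1,2,3,4)$ and $(1,\ldots,6)$ on $V$, respectively. Each generates its own centralizer in $\Gamma$.
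\item Every element of odd order has order $1$, $3$, $5$, or $7$, and is symplectic.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For multiplicities $(5,1)$ and $(4,2)$, the sum in \eqref{eqn:nine} is $12$ and $10$. So they are $(3,3)$. Then $\delta=(5,3)$ in eigenspaces of dimensions $(9,6)$, whence $m(1)\le4$ and $m(-1)\le3$.

(2) With only two eigenvalues, the sum is at least $11$. With three, the blocks $V_a\otimes V_b$ already contribute $9$. So $2n_a-3\le 5-n_a$ for all $a$, that is, $n_a=2$. Then $L$ meets each $5$-dimensional eigenspace of $\Lambda^2V$ in a plane.

(3) An eigenspace of $\Lambda^2V$ meeting $L$ contains at least two blocks, or a block with elements of rank at least $4$. Counting blocks bounds the number of distinct eigenvalues on $L$ as follows:
$$
\begin{array}{c|cccccc}
(n_a)&21111&2211&3111&222&321&411\\ \hline
\text{bound}&5&4&3&4&3&2
\end{array}
$$
With two eigenvalues on $V$ the bound is at most $3$. By Lemma~\ref{lemm:eigen}(3), there are $5$ eigenvalues on $L$ for $p=5$, and $6$ for $p=7$. So $V$ has $5$, respectively $6$, distinct weights. Their sum, with multiplicities, is zero, which determines them.

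Let $g$ be the given element, and let $g'\in\hat\Gamma$ represent an element of its centralizer. It commutes with the unique lift of $g$. Apply Lemma~\ref{lemm:eigen}(4), and multiply $g'$ by a power of $g$ and a scalar. For $p=7$, we may assume $\theta^9=1$, so that $g'^3$ is a scalar. By (2), $g'^3=1$; hence $\theta^3=1$ and $g'$ is a scalar. For $p=5$, we may assume $\theta=1$, so that $g'$ is the identity on a $4$-dimensional space. If $g'\neq1$, take a power of prime order. By (2) and Lemma~\ref{lemm:eigen}(3) it is an involution, and by (1) it equals $-1$ on $L^g$. This contradicts $f|_{L^g}\ne0$.

(4) If $g$ has order $11$, then $L^g$ contains a nondegenerate form, by Lemma~\ref{lemm:eigen}. So the weights of $\Lambda^2V$ are stable under negation. Since $-1$ is not a power of $-2$ modulo $11$, all $11$ weights occur, contradicting \eqref{eqn:nine}. If $g$ has order $9$, then by (2) a lift has an eigenvalue $\eta$ on $L$ with $\eta^3=\zeta_3$. Then $\eta,\eta^{-2},\eta^4$ are three distinct eigenvalues with the same cube, contradicting (2). The other orders are excluded by (3). In each remaining case, the determinant on $L$ is $1$.
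\end{proof}

\subsection*{Sylow subgroups}

\begin{lemm}
\label{lemm:three}
A nontrivial $3$-subgroup of $\Gamma$ is $C_3$ or $C_3^2$. In the second case, its preimage in $\hat\Gamma$ is the Heisenberg group of order $27$, its action on $\bP(L)$ is not linear, and its normalizer acts on it through $\SL_2(\bF_3)$.
\end{lemm}

\begin{proof}
All nontrivial elements have order $3$ and trace zero on $\mathrm{End}(V)$, so the order of the group divides $36$. If the lifts of $C_3^2$ commuted, $V$ would be a multiple of the regular representation. So the commutator pairing, with values in $\mu_3$, is nondegenerate on $V$, and hence on $L\subset\Lambda^2V$. The normalizer preserves this pairing.
\end{proof}

\begin{lemm}
\label{lemm:two}
Let $G\subseteq\Gamma$ be a noncyclic $2$-group containing no symplectic $C_2^2$. Then $G$ is dihedral of order $4$ or $8$, and its symplectic elements form a cyclic subgroup of index $2$. Moreover, $G$ preserves a flag $P\subset R\subset V^*$, with $P\in S$ and $\dim R=4$.
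\end{lemm}

\begin{proof}
Let $\tilde G$ be the Sylow $2$-subgroup of the preimage of $G$ in $\SL(V)$. By Lemma~\ref{lemm:elements}(1), its only involution is $-1$. So $\tilde G$ is generalized quaternion and $G$ is dihedral. The symplectic subgroup is the kernel of a character and contains no $C_2^2$. Hence it is cyclic of index $2$, and its elements are conjugate to their inverses.

By Lemma~\ref{lemm:eigen}(1),(2), such an element of order $4$ has eigenvalues $1,1,-1,-1,\pm i$ on $L$. One of order $8$ would have eigenvalues $\pm1,\pm i,\zeta_8^{\pm1}$, and so determinant $-1$. Thus $|G|\le8$. Averaging traces gives
\begin{equation}
\label{eqn:inv}
\dim L^G=2\ \text{ if }|G|=4,\qquad \dim L^G=1\ \text{ if }|G|=8 .
\end{equation}

The $\tilde G$-module $V^*$ is a sum of three $2$-dimensional irreducible representations with trivial determinant. They are all isomorphic if $|G|=4$, and at least two are isomorphic if $|G|=8$. So there is a $\bP^2$, respectively a $\bP^1$, of invariant planes $P$. Since $\Lambda^2P$ is trivial, $P\in S$ as soon as $L^G$ vanishes on $P$. By \eqref{eqn:inv}, these equations have a solution. Add an irreducible summand to $P$ to get $R$.
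\end{proof}

\begin{lemm}
\label{lemm:invert}
Let $\langle s,t\rangle\simeq C_2^2$ be a subgroup of $\Gamma$, with $t$ symplectic and $s$ not. If it normalizes a subgroup $\langle r\rangle$ of order $3$, then $t$ inverts $r$.
\end{lemm}

\begin{proof}
Lift $s,t$ to generators of a quaternion group in $\SL(V)$. Let $V_0,V_1,V_2$ be the eigenspaces of $r$. For $\{a,b,c\}=\{0,1,2\}$, the space
$$
L_a=L\cap(\Lambda^2V_a\oplus V_b\otimes V_c)
$$
has dimension $2$. Any plane in $V_b\otimes V_c$ contains a decomposable tensor. So $L_a$ surjects onto $\Lambda^2V_a$, and the kernel $\ell_a$ is spanned by an invertible tensor.

Suppose that $t$ commutes with $r$, so that it preserves each $V_a$. If $s$ does too, then $\langle s,t\rangle$ acts trivially on each $\Lambda^2V_a$. It then has three independent invariants in $L$, contradicting \eqref{eqn:inv}.

So we may assume that $s$ preserves $V_0$ and exchanges $V_1,V_2$. Then $s$ and $st$ exchange $L_1,L_2$, and so have trace $0$ on $L_0$. As they fix $\Lambda^2V_0$, both act by $-1$ on $\ell_0$, and $t$ acts trivially on it. Next, $t$ is not a scalar on $V_0$, and it preserves $\ell_2\subset V_0\otimes V_1$. So it is not a scalar on $V_1$; let $e,e'$ be an eigenbasis there. The $t$-invariants in $V_1\otimes V_2$ are spanned by $e\wedge se$ and $e'\wedge se'$. Both are fixed by $s$, since $s^2=-1$ on $V$. This is a contradiction.
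\end{proof}

\subsection*{Groups}
In the last case below we use coordinates $x_i,y_i$ on $L$, indexed by $i\in\bZ/3$, and the transformations
\begin{equation}
\label{eqn:gens}
\begin{aligned}
z&:(x_i,y_i)\mapsto(x_i,-y_i), &\qquad t&:(x_i,y_i)\mapsto(x_{-i},y_{-i}),\\
r&:(x_i,y_i)\mapsto\zeta_3^i(x_i,y_i), & r'&:(x_i,y_i)\mapsto(x_{i+1},y_{i+1}).
\end{aligned}
\end{equation}

\begin{prop}
\label{prop:groups}
If $G\subseteq\Gamma$ contains no symplectic $C_2^2$, then one of the following holds:
\begin{enumerate}
\item $G$ fixes a point of $\bP(V)$;
\item $G$ preserves a flag $P\subset R\subset V^*$, with $P\in S$ and $\dim R=4$;
\item $G\simeq C_7\rtimes C_3$ is nonabelian of order $21$;
\item $G$ has cyclic Sylow $2$-subgroups, and $G\simeq\AGL$ or $G\supseteq C_3^2$;
\item $G=\langle z\rangle\times H$, where $H=\langle r,t\rangle\simeq\fS_3$ or $H=\langle r,r',t\rangle\simeq C_3^2\rtimes C_2$.
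\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:two}, the symplectic subgroup of $G$ has cyclic Sylow $2$-subgroups. By Burnside's theorem, it has a normal $2$-complement $N$. Lemma~\ref{lemm:elements}(4) gives $G=N\rtimes G_2$, with $G_2$ a $2$-group. By Lemmas~\ref{lemm:elements} and \ref{lemm:three}, $|N|$ divides $315$, so $N$ is solvable. If $N=1$, then either $G$ is cyclic and (1) holds, or (2) holds by Lemma~\ref{lemm:two}. Otherwise, let $A\subseteq N$ be a minimal normal subgroup of $G$.

If $A=C_5$ or $C_7$, then $G/A$ embeds into $\Aut(A)$. For $A=C_5$, the cyclic group $G/A$ fixes a point of the line $\bP(V^A)$, and (1) holds. For $A=C_7$, the order of $G$ is $7$, $14$, $21$, or $42$, and only $14$ needs an argument. Let $e_1,\ldots,e_6$ be a weight basis of $V$. Then $P=\langle e_1^*,e_6^*\rangle$ and $R=P+\langle e_2^*,e_5^*\rangle$ are invariant, and $P\in S$ because $L^A=0$.

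If $A$ is a $3$-group, an element of order $5$ or $7$ would centralize it. So $N=C_3$ or $C_3^2$. Suppose that $G_2$ is cyclic. If $N=C_3^2$, then (4) holds. If $N=C_3$, then $G_2$ preserves one of the three eigenspaces of $N$ in $V$ and has an eigenvector there, so (1) holds.

Suppose that $G_2$ is dihedral, and let $t$ be its symplectic involution. By Lemma~\ref{lemm:invert}, $t$ acts on $N$ by $-1$. The only involution in $\Aut(C_3)$ or $\SL_2(\bF_3)$ is $-1$, so $G_2$ acts on $N$ through $\{\pm1\}$. Thus $t$ is not a commutator in $G_2$. It follows that $G_2=\langle z,t\rangle\simeq C_2^2$, where $z$ is nonsymplectic and centralizes $N$.

It remains to find the coordinates. The eigenspaces $L_\pm$ of $z$ have dimension $3$. Since $t$ and $zt$ have traces $2$ and $0$ on $L$, the trace of $t$ on each of $L_\pm$ is $1$. Choose lifts to $\hat G$ of generators of $N$ which are inverted by $t$. If $N=C_3$, then Lemma~\ref{lemm:elements}(2) shows that $L_+$ and $L_-$ are both the permutation representation of $\fS_3$. If $N=C_3^2$, they are the same irreducible representation of the Heisenberg group. By Schur's lemma, this determines $t$ up to sign, and the trace fixes the sign. This gives (5).
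\end{proof}

\section{Linearization via Pfaffians}
\label{sect:pfaff}

We treat cases (1)--(4) of Proposition~\ref{prop:groups}. We repeatedly use that a surjective morphism between varieties of the same dimension is birational if its fibers are linear spaces.

\subsection*{Classical constructions}
The first two parts of the next statement are equivariant forms of classical rationality constructions, see \cite{BD}, \cite{Has}. The third extends the stable linearization in \cite[Section 7]{BBT} to projective representations.

\begin{prop}
\label{prop:classical}
Let $(X,K)$ be Pfaffian and $G\subseteq\Aut(X,K)$.
\begin{enumerate}
\item If $G$ fixes a point of $\bP(V)$, then $X$ is linearizable.
\item If $G$ preserves a flag $P\subset R_0\subset V^*$, with $P\in S$ and $\dim R_0=4$, then $X$ is linearizable.
\item If $G$ has cyclic Sylow $2$-subgroups, then $X\times\bP^1\sim_G\bP(V^*)$.
\end{enumerate}
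\end{prop}

\begin{proof}
The fiber $\Lambda_v=\{x:v\in\cK_x\}$ of $\pi:\bP(\cK)\to\bP(V^*)$ is cut out in $\bP(L)$ by five linear equations. So $\pi$ is birational.

(1) The fixed point $[w]$ makes the action on $\bP(V^*)$ linear. The section $w$ of $\cE$ vanishes in codimension at least $2$. So the divisor $\pi^{-1}(\bP(w^\perp))$ is irreducible, and it is birational both to $X$ and to $\bP(w^\perp)$.

(2) Consider
$$
I=\{(x,R):x|_R=0\}\subset\bP(L)\times\Gr(2,V^*/P),
$$
where $R\supset P$ has dimension $4$. Since $L$ vanishes on $P$, the fibers over the Grassmannian are cut out by five linear equations. If $(x,R)\in I$, then $x\in X$ and $\cK_x\subset R$. The fiber over $x\in X$ is the point $P+\cK_x$ if $P\cap\cK_x=0$, and a line otherwise.

The second case occurs on the union of the $\Lambda_v$, for $v\in\bP(P)$. These linear spaces are pairwise disjoint, as $\cK_x\neq P$. Since $X$ contains no $\bP^3$ and only finitely many planes, their union has dimension at most $2$. Hence $I$ has dimension $4$, with just one component of that dimension, and
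$$
X\sim_G\Gr(2,V^*/P).
$$
Now project this quadric from the fixed point $R_0/P$.

(3) The class $\alpha\in\rH^2(G,\bC^\times)$ of $\bP(V)$ is killed by $6$ and vanishes on a Sylow $2$-subgroup. So $3\alpha=0$. The obstruction to linearizing $\cK(1)$ is $-\alpha-2\alpha=0$, and the no-name lemma gives $\bP(\cK)\sim_GX\times\bP^1$.
\end{proof}

\subsection*{Quintic del Pezzo fibrations}

\begin{prop}
\label{prop:21}
If $(X,K)$ is Pfaffian and $G\subseteq\Aut(X,K)$ is nonabelian of order $21$, then $X$ is linearizable.
\end{prop}

\begin{proof}
The action lifts to $V$. In a weight basis for $C_7$, the subspace $W=\langle e_1,e_2,e_4\rangle$ is $G$-stable, and $G$ acts faithfully on $\bP(W)$. Put
$$
I=\{(x,w):x\wedge x\wedge w=0\}\subset \bP(L)\times\bP(W).
$$
It maps onto $X$, with linear fibers $\bP(W\cap\cK_x^\perp)$. Since $L$ embeds into $\Lambda^2(V/w)$, the fiber over $w$ is
$$
\Sigma_w=\bP(L)\cap\Gr(2,V/w).
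$$
As a set, this is the zero locus of $w\in\rH^0(\cE)$. So the $\Sigma_w$ form a flat family of Cohen--Macaulay surfaces of degree $5$, with dualizing sheaf $\cO(-1)$.

Each nonzero weight space of $\Lambda^2V$ has a basis of two vectors $e_a\wedge e_b$. It meets $L$ in a line whose generator has rank $4$, and so involves both. After rescaling the basis, $\Sigma_{e_1}$ is thus given in Pl\"ucker coordinates by
$$
p_{25}=p_{34}=0,\qquad p_{26}=p_{35},\qquad p_{36}=p_{45}.
$$
It contains the toric surface
$$
(p_{23}:p_{24}:p_{35}:p_{45}:p_{46}:p_{56})=(st:s:t:1:t^{-1}:-s^{-1}t).
$$
The exponents are the lattice points of the reflexive polygon with vertices $(1,1)$, $(1,0)$, $(0,-1)$, $(-1,1)$. So this is a quintic del Pezzo surface with Du Val singularities, and it equals $\Sigma_{e_1}$ by degree. Hence the general $\Sigma_w$ is a quintic del Pezzo surface with at most Du Val singularities, $I$ is irreducible, and $I\sim_GX$.

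Such surfaces are rational over every field of characteristic zero, by Enriques and Swinnerton-Dyer in the smooth case and by \cite{CT} in the singular case. Apply this to the generic fiber of $I/G\to\bP(W)/G$. We get $X\sim_G\bP(W)\times\bP^2$, and conclude by \eqref{eqn:noname}.
\end{proof}

\section{Linearization via pairs of planes}
\label{sect:planes}

\begin{lemm}
\label{lemm:product}
Let $X\subset\bP(L)$ be a smooth cubic fourfold. Let $P_1,P_2\subset\bP(L)$ be disjoint planes whose union is stable under $G\subseteq\Aut(X)$, and assume that $X\sim_GP_1\times P_2$. Then $X\times\bP^1\sim_G\bP(L)$. If $G$ fixes a point of $P_1\times P_2$, then $X$ is linearizable.
\end{lemm}

\begin{proof}
The blowup of $\bP(L)$ in $P_1\cup P_2$ is the projectivization of
$$
\cO(-2,-1)\oplus\cO(-1,-2)\to P_1\times P_2 .
$$
The group $\hat G$ acts on this bundle, with $\mu_3$ acting trivially, so the no-name lemma applies. Given a fixed point $(p_1,p_2)$, choose a $G$-stable pair of lines $\ell_i\subset P_i$ with $p_i\notin\ell_i$. The action on $(P_1\setminus\ell_1)\times(P_2\setminus\ell_2)\simeq\bC^4$ is linear.
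\end{proof}

\subsection*{Cubics containing two planes}

\begin{prop}
\label{prop:planes}
Let $X$ contain disjoint planes $P_1,P_2$ whose union is stable under $G\subseteq\Aut(X)$. Then $X\times\bP^1\sim_G\bP(L)$. If the action on $\bP(L)$ is linear and $G\not\simeq\AGL$, then $X$ is linearizable.
\end{prop}

\begin{proof}
The residual point of a line meeting both planes gives $P_1\times P_2\sim_GX$, so Lemma~\ref{lemm:product} proves the first claim. By Theorem~\ref{thm:klein}, $G$ then contains no symplectic $C_2^2$. In particular, it contains no $\fA_4$.

Write $P_i=\bP(W_i)$, and let $G_0$ be the stabilizer of $P_1$. The derivatives of $f$ along $W_2$ restrict to three conics on $P_1$ without a common point, and symmetrically. So if $\eta$ is an eigenvalue of $g\in\hat G_0$ on $W_1$, then $\eta^{-2}$ is one on $W_2$, and $\eta^4$ is one on $W_1$. Likewise, if $g=\eta$ on $W_1$, then $g=\eta^{-2}$ on $W_2$ and $\eta^3=1$. Thus $G_0$ acts faithfully on $P_1$.

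Assume that the action on $\bP(L)$ is linear. If $G=G_0$, use the no-name lemma and \eqref{eqn:noname}. If $G\ne G_0$ and $G_0$ fixes a point of $P_1$, use Lemma~\ref{lemm:product}. There remains the case that $G\neq G_0$ and $W_1$ is irreducible.

By the classification of finite subgroups of $\PGL_3$ \cite{Bli}, a primitive one contains $\fA_4$ or a nonlinear $C_3^2$. So $G_0$ is monomial: it contains a cyclic permutation $c$ of the coordinates, and its diagonal subgroup $A$ is nontrivial. If $2$ divides $|A|$, then $G_0\supseteq\fA_4$. If $3$ divides $|A|$, then $A$ contains $\mathrm{diag}(1,\zeta_3,\zeta_3^2)$, which generates with $c$ a nonlinear $C_3^2$. So $|A|$ is prime to $6$.

The eigenvalues on $W_1$ of a nontrivial element of $A$ are permuted by $\eta\mapsto\eta^4$. Hence this element has order $5$ or $7$, and by Lemma~\ref{lemm:eigen}(3) these eigenvalues are distinct. A diagonal $C_p^2$ contains a reflection, so $A=C_5$ or $C_7$. As $c$ normalizes no diagonal $C_5$, we have $A=C_7$, and it is normal in $G$. By Lemma~\ref{lemm:eigen}(4), its centralizer in $G$ has odd order. So the centralizer lies in $G_0$, is diagonal, and equals $A$. Thus $G/A$ embeds into $C_6$. Its order is divisible by $2$ and by $3$, so $G\simeq\AGL$.
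\end{proof}

\subsection*{Sextic del Pezzo fibrations}
In case (5) of Proposition~\ref{prop:groups} we use two planes which are {\em not} contained in $X$. A net of quadrics through them fibers $X$ in sextic del Pezzo surfaces, as in \cite{AHTV}. We modify the generic fiber by the following lemma, a variant of the links at points of degree two studied in \cite{KY}.

Let $k$ be a field of characteristic zero. Let $Y$ be a $k$-form of $(\bP^1)^3$ with an involution $z$ and a rational map $\rho:Y\dashrightarrow\bP^3_k$, given over $\bar k$, in suitable coordinates, by
$$
z(\tau_1,\tau_2,\tau_3)=(-\tau_1,-\tau_2,-\tau_3),\qquad
\rho=(1:\tau_2\tau_3:\tau_1\tau_3:\tau_1\tau_2).
$$
On the torus $\{\tau_i\neq0,\infty\}$, the map $\rho$ is the \'etale quotient by $z$. Its image is the complement of a tetrahedron $\Delta$.

Let $\xi$ be a $k$-point outside $\Delta$. Over $\bar k$, choose coordinates $s_i$ on the factors in which the two points above $\xi$ are $(0,0,0)$ and $(\infty,\infty,\infty)$. The group $\bT_\xi$ of homotheties $s\mapsto\lambda s$ is independent of the choices. So it is defined over $k$ and normalized by $z$. Let $Y_\xi$ be the rational quotient of $Y$ by $\bT_\xi$.

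\begin{lemm}
\label{lemm:link}
Let $\Pi\subset\bP^3_k$ be a plane through no vertex of $\Delta$. The corresponding divisor $Y_\Pi\subset Y$ of tridegree $(1,1,1)$ is geometrically irreducible. It is $z$-birational over $k$ to $Y_\xi$, for every $k$-point $\xi\notin\Delta$.
\end{lemm}

\begin{proof}
The equation of $Y_\Pi$ is
$$
c_0+c_1\tau_2\tau_3+c_2\tau_1\tau_3+c_3\tau_1\tau_2=0,
$$
with all $c_i\neq0$, and this is irreducible. Suppose that $\xi\in\Pi$. In the coordinates $s_i$, the equation is $\ell(s)+q(s)=0$, with $\ell$ linear and $q$ quadratic. Both are nonzero, as $Y_\Pi$ is smooth at the two points above $\xi$. So a general orbit $\{\lambda s\}$ meets $Y_\Pi$ exactly once, at $\lambda=-\ell(s)/q(s)$, and $Y_\Pi\dashrightarrow Y_\xi$ is birational.

For arbitrary $\xi$, take a general $k$-plane $\Pi'\ni\xi$ and a $k$-point $\xi'\in\Pi\cap\Pi'$ outside $\Delta$. Then $Y_\Pi\sim Y_{\xi'}\sim Y_{\Pi'}\sim Y_\xi$.
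\end{proof}

\begin{prop}
\label{prop:sextic}
Let $G=\langle z\rangle\times H$ be as in Proposition~\ref{prop:groups}{\rm (5)}, and let $X$ be a smooth cubic whose equation is fixed by the corresponding generators in \eqref{eqn:gens}. Then $X\sim_GP_1\times P_2$, where $P_1,P_2$ are the planes $y=\pm x$. Consequently, $X\times\bP^1\sim_G\bP(L)$, and $X$ is linearizable if $H\simeq\fS_3$.
\end{prop}

\begin{proof}
The last sentence follows from Lemma~\ref{lemm:product}, since $\fS_3$ fixes a point of $P_1$. Below, $\{i,j,l\}$ is the set of all three indices.

\medskip
\noindent{\em Step 1: a normal form.}
The invariant cubic forms are
$$
\sum_i a_ix_i^3+b\,x_0x_1x_2+\sum_i c_ix_iy_i^2+\sum_i d_ix_iy_jy_l .
$$
Here coefficients with indices $1$ and $2$ are equal, and for $H\simeq C_3^2\rtimes C_2$ those with index $0$ equal them too. Take $\alpha_i,\beta_i$ with the same symmetry, and put $u=x+y$, $v=x-y$, $\mu=\alpha_0\alpha_1\alpha_2+2$,
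\begin{align*}
q_i&=\alpha_iu_iv_i+u_jv_l+u_lv_j,\\
D(u)&=\det(\partial q/\partial v)=\mu\,u_0u_1u_2-\textstyle\sum\alpha_iu_i^3,\\
f_{\alpha,\beta}&=-\tfrac12\bigl(D(u)+D(v)\bigr)+\textstyle\sum\beta_ix_iq_i .
\end{align*}
The form $f_{\alpha,\beta}$ is invariant, with
$$
a_i=\alpha_i(1+\beta_i),\quad b=2\textstyle\sum\beta_i-\mu,\quad c_i=\alpha_i(3-\beta_i),\quad d_i=-\mu-2\beta_i .
$$
We claim that a general invariant form is some $f_{\alpha,\beta}$, up to a diagonal change of coordinates commuting with $G$.

For $H\simeq\fS_3$, a torus of dimension $4$ acts on the $7$-dimensional space of forms, with finite generic stabilizer and with invariants
$$
J_1=\frac{c_0c_1^2}{d_0d_1^2},\qquad J_2=\frac{bc_1}{a_1d_0},\qquad J_3=\frac{a_0c_1d_1^2}{a_1c_0d_0^2}.
$$
Set $\alpha_1=1$, and consider a general point of the line $\alpha_0=0$, $\beta_0=1-2\beta_1$. Near it, $J_1$ and $J_2$ are units times $\alpha_0$ and $b$, which are local equations of this line. Along the line,
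$$
J_3=\frac{3-\beta_1}{4(1-\beta_1)}
$$
is not constant. So $J_1,J_2,J_3$ are algebraically independent functions of $(\alpha,\beta)$, as required.

For $H\simeq C_3^2\rtimes C_2$, drop the indices. A torus of dimension $2$ acts on a space of dimension $4$, with invariants $b/a$ and $d/c$. Along the curve $6\beta=\alpha^3+2$, the first has a simple zero, and the second is the nonconstant function $-8\beta/(\alpha(3-\beta))$. This proves the claim.

\medskip
\noindent{\em Step 2: the generic fiber.}
Let $X=\{f_{\alpha,\beta}=0\}$, with $\alpha,\beta$ general. Consider
$$
(q_0:q_1:q_2):\bP(L)\dashrightarrow P_1\times P_2\dashrightarrow B=\bP^2 .
$$
On $B$, the group $H$ acts faithfully and $z$ acts trivially. Put $k=\bC(B)^H$. Taking quotients by $H$, the generic fibers over $B$ descend to $k$-varieties with an action of $z$. It suffices to show that those of $X$ and $P_1\times P_2$ are $z$-birational over $k$.

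The net of conics $q_i(u,u)$ has no base point, as one sees for large $\alpha_i$. So its generic pencil has four distinct base points. Over $\bar k$, after one linear change applied to both $u$ and $v$, the generic fiber of $\bP(L)$ is therefore dense in
$$
u_1'v_1'=u_2'v_2'=u_3'v_3'.
$$
This threefold is birationally parametrized by $v_i'=t_i$, $u_i'=t_jt_l$, and $z$ acts by $t_i\mapsto t_i^{-1}$. The net is spanned by $u_1'v_1'-u_3'v_3'$, $u_2'v_2'-u_3'v_3'$, and $q_0$. Apply Cramer's rule to these three linear forms in $v'$. On the fiber, it gives $D(u)\,v_1'=\kappa\,q_0\,u_2'u_3'$, for a constant $\kappa\in\bar k^\times$. The same holds with $u$ and $v$ exchanged, so
$$
D(u)/q_0=\kappa\,t_1t_2t_3,\qquad D(v)/q_0=\kappa .
$$

Thus $(u:v:D(u)/q_0:D(v)/q_0)$ maps the fiber birationally onto the Segre variety $(\bP^1)^3\subset\bP^7$. Since $q_i/q_0\in\bC(B)$, this linear system is $G$-stable. So the image descends to a $k$-form $Y$ of $(\bP^1)^3$. The $z$-invariant subsystem is spanned by $1+t_1t_2t_3$ and the $t_i+t_jt_l$. In the coordinates
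$$
\tau_i=(1-t_i)/(1+t_i),
$$
it defines the map $\rho$ above. The points $t=(0,0,0)$ and $t=(\infty,\infty,\infty)$ form the locus $u=v=0$ of $Y$, which is defined over $k$. Their image $\xi$ is a $k$-point outside $\Delta$. In particular, the target of $\rho$ is $\bP^3_k$. The group $\bT_\xi$ acts by $t\mapsto\lambda t$, so $Y_\xi$ is the generic fiber of $P_1\times P_2$.

The function $f_{\alpha,\beta}/q_0$ belongs to the $z$-invariant subsystem, and defines a $k$-plane $\Pi$. For $\beta=0$, the divisor $Y_\Pi$ is $1+t_1t_2t_3=0$, that is,
$$
1+\tau_2\tau_3+\tau_1\tau_3+\tau_1\tau_2=0 .
$$
So $\Pi$ passes through no vertex of $\Delta$ for general $\beta$. The irreducible surface $Y_\Pi$ is not $\bT_\xi$-stable, so it meets the $\bT_\xi$-stable open set where $t_i\ne0,\infty$ and $q_0\neq0$. Hence it is birational to the generic fiber of $X$. Lemma~\ref{lemm:link} now gives $X\sim_GP_1\times P_2$.

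\medskip
\noindent{\em Step 3: specialization.}
Steps 1 and 2 are algebraic, and apply to every geometric point of a dense open set of invariant forms. Join a given smooth invariant cubic to this open set by a pencil. After a finite base change, the generic member of the pencil is $G$-birational to $P_1\times P_2$. By specialization, so is the given cubic.
\end{proof}

\section{Classification}
\label{sect:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (A) follows from Theorem~\ref{thm:klein}. Assume that $G$ contains no symplectic $C_2^2$. We claim that $X\times\bP^1$ is projectively linearizable, and that $X$ is linearizable unless $G\simeq\AGL$ or the action on $\bP^5$ is not linear.

If $(X,K)$ is not Pfaffian, this follows from Propositions~\ref{prop:dich} and \ref{prop:planes}. Otherwise, we go through the cases of Proposition~\ref{prop:groups}.
\begin{itemize}
\item In cases (1), (2), and (3), $X$ is linearizable by Propositions~\ref{prop:classical} and \ref{prop:21}.
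\item In case (5) with $H\simeq\fS_3$, it is linearizable by Proposition~\ref{prop:sextic}.
\item In the remaining cases, $X\times\bP^1$ is projectively linearizable by Propositions~\ref{prop:classical}(3) and \ref{prop:sextic}. Here either $G\simeq\AGL$, or $G\supseteq C_3^2$ and the action on $\bP^5$ is not linear, by Lemma~\ref{lemm:three}.
\end{itemize}

It remains to prove the negative statements in (B) and (C). If the action on $\bP^5$ is not linear, the Amitsur group of $X$ is $\bZ/3$. It vanishes for stably linearizable actions, and is killed by $5$ for actions on $\bP^4$. This completes (B).

For (C) we argue as in \cite{BBT}. All Sylow subgroups of $\AGL$ are cyclic, so all its actions on projective spaces are linear. Its faithful representations have dimension at least $6$, so it does not act faithfully on $\bP^4$. This group also contains no $C_2^2$, so the four cases are mutually exclusive.
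\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Take the smooth cubics of Example~\ref{exam:main}. The subspaces \eqref{eqn:L} are parametrized by $\Gr(3,6)\times(\bP^2)^3$, of dimension $15$, and the normalizer of $G$ in $\PGL(V)$ has dimension $8$. A smooth cubic has finitely many automorphisms and countably many labellings. By the proof of Proposition~\ref{prop:aut}, a labelling determines the Pfaffian representation. So we obtain $7$ moduli.

The first item is Theorem~\ref{thm:klein}. A smooth cubic fourfold with a fixed point is $G$-unirational, i.e., dominated by a representation \cite[Section 10]{DR}, and cyclic subgroups are linearizable by Proposition~\ref{prop:classical}(1). The last two items are Proposition~\ref{prop:k3}.
\end{proof}

\section{Appendix: limits of Pfaffian bundles}

We prove Proposition~\ref{prop:dich}. The approach is suggested by Druel's description of the analogous sheaves on cubic threefolds \cite{Dru}.

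Let $K=\langle h^2,\sigma\rangle$ be as in \eqref{eqn:sigma}, and put $\gamma=\sigma-h^2$. Cubics of discriminant $14$ form an irreducible divisor, in which Pfaffians are dense \cite{Has}. A very general deformation of $(X,K)$ has no Hodge classes outside $K$, so it is a Pfaffian pair. Thus $(X,K)$ is a one-parameter limit of Pfaffian pairs. By Langton's theorem \cite[Section 2.B]{HL}, the bundles $\cE(-1)$ have a slope semistable torsion-free limit $\cF$ on $X$, with $c_1=0$ and $c_2=\gamma$. Put $\cG=\cF^{\vee\vee}$. The class $\gamma-c_2(\cG)$ is effective or zero.

\medskip
\noindent{\em Case 1: $\rH^0(\cG)\neq0$.}
By semistability, a nonzero section vanishes in codimension at least $2$. So $\gamma$ is effective, of degree $2$, with $\gamma^2=6$. A quadric surface in $X$ has self-intersection $4$. Two planes in $X$ have intersection number $3$, $-1$, $1$, or $0$, according as they coincide, meet in a line, meet in a point, or are disjoint. Hence $\gamma=[P_1]+[P_2]$ for two disjoint planes. These are the only planes $P\subset X$ with $[P]\cdot\gamma=3$, so $\Aut(X,K)$ permutes them.

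\medskip
\noindent{\em Case 2: $\rH^0(\cG)=0$.}
Let $Z\subset Y\subset X$ be general linear sections of dimensions $2$ and $3$. Then $\cG_Y$ is reflexive, and $\cG_Z$ is a self-dual bundle with $n=c_2(\cG_Z)\le2$. It is semistable, since semistability passes to general hyperplane sections when the rank is less than the dimension \cite{Mar}. We claim that
\begin{equation}
\label{eqn:acm}
\rH^1(\cG_Z(j))=0\quad\text{for all }j.
\end{equation}
By Serre duality, we may assume $j\ge0$.

If $\rH^0(\cG_Z)=0$, then $\rH^2(\cG_Z(j))=0$ for $j\ge-1$. As $\chi(\cG_Z)=2-n\ge0$, we get $n=2$ and $\rH^1(\cG_Z)=0$. So $\cG_Z$ is $1$-regular, and \eqref{eqn:acm} holds. Otherwise, there is an exact sequence
$$
0\to\cO_Z\to\cG_Z\to\cI_\xi\to0,
$$
with $\xi$ of length $n$. For $n\le1$, this gives \eqref{eqn:acm}.

We exclude $n=2$ by the Grauert--M\"ulich argument \cite[Section 3.1]{HL}. Here $h^0(\cG_Z)=1$. So the subsheaves $\cO_Z$ form a rank one subsheaf of the pullback of $\cG$ to the universal family of surface sections $Z=X\cap\bP^3$. The relative tangent bundle of this family over $X$ restricts on $Z$ to $\Omega_{\bP^3}(1)^{\oplus2}|_Z$. Nonzero sections of $T_{\bP^3}(-1)|_Z$ come from $\bP^3$ and vanish at most in one reduced point. Thus
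$$
\mathrm{Hom}(\Omega_{\bP^3}(1)|_Z,\cI_\xi)=0,
$$
and the subsheaf descends to a rank one subsheaf of $\cG$ of degree zero. Its double dual is $\cO_X\subset\cG$, a contradiction. This proves \eqref{eqn:acm}.

By \eqref{eqn:acm}, the map $\rH^i(\cG_Y(j-1))\to\rH^i(\cG_Y(j))$ is surjective for $i=1$ and injective for $i=2$. These groups vanish for $j\ll0$ if $i=1$, by reflexivity, and for $j\gg0$ if $i=2$. So they always vanish. The same reasoning shows that $\cG$ has no intermediate cohomology.

Hence $\cG$ is locally free, and sections of $\cG_Z$ lift to $X$. So $\rH^0(\cG_Z)=0$, $n=2$, and $c_2(\cG)=\gamma$. By \cite[Corollary 2.4]{Bea}, if a rank $2$ bundle $\cG$ on a cubic has trivial determinant, no sections, and no intermediate cohomology, then $\cG(1)$ has a resolution \eqref{eqn:res} with $M$ skew. As $c_2(\cG(1))=\sigma$, the pair $(X,K)$ is Pfaffian. \qed

\end{document}
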